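\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{rmk}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\w}[1]{\langle {#1} \rangle}
\newcommand{\ep}{\epsilon}
\newcommand{\f}{\frac}
\newcommand{\na}{\nabla}
\newcommand{\bR}{{\mathbb R}}
\newcommand{\vD}{{\mathcal D}}
\newcommand{\vH}{{\mathcal H}}
\newcommand{\vL}{{\mathcal L}}
\newcommand{\gM}{{\mathfrak M}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title[An energy proof for the Kramers-Fokker-Planck equation]{The Kramers-Fokker-Planck equation with a decaying potential in $\bR^n$, $n\ge 2$: an energy proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{35Q84, 35B40, 82C40}
\keywords{Kramers-Fokker-Planck equation, decaying potential, large-time asymptotics, hypocoercivity, Fourier splitting}

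\begin{abstract}
Pan, Wang and Zhu proved that, for $n\ge4$ and a potential decaying fast enough, the Kramers-Fokker-Planck semigroup behaves in weighted $L^2$-spaces like $(4\pi t)^{-n/2}$ times the rank one operator defined by the Maxwell-Boltzmann distribution. We give a short proof of their theorem, based on an energy estimate and on the equation satisfied by the distribution of $x+v$. It needs no resolvent expansion and does not depend on the parity of $n$. It applies to all $n\ge 2$ and to potentials of size $O(|x|^{-\rho})$ for any $\rho>0$. This includes the two-dimensional case, which they left open.
\end{abstract}

\maketitle

\section{Introduction}

This note concerns the behavior as $t\to+\infty$ of the solution $u=u(t;x,v)$ of the Kramers-Fokker-Planck (KFP) equation
\begin{equation}\label{equation}
\partial_t u+Pu=0,\qquad u(0)=f,
\end{equation}
where
\[
P=-\Delta_v+\f14|v|^2-\f n2+v\cdot\na_x-\na V(x)\cdot\na_v,\qquad (x,v)\in\bR^{2n}.
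\]
The potential $V$ is real and of class $C^1$. We call it decaying if, for some $\rho>0$,
\begin{equation}\label{ass}
|V(x)|+\w{x}|\na V(x)|\le C\w{x}^{-\rho},\qquad \w{x}=(1+|x|^2)^{\f12}.
\end{equation}
A stationary solution is the Maxwell-Boltzmann distribution
\[
\gM(x,v)=(2\pi)^{-\f n4}e^{-\f{|v|^2}{4}-\f{V(x)}{2}}.
\]

For confining potentials $\gM$ is square integrable, and the problem is to measure the rate of return to equilibrium (see \cite{hln,v,dms}). For decaying potentials $\gM\notin L^2$ and the particles spread to infinity, but $\gM$ still describes the local shape of the solution. This was shown by Wang \cite{w} for $n=3$, by Novak and Wang \cite{nw} for $n=1$, and by Pan, Wang and Zhu \cite{pwz} for $n\ge4$. These works use methods of scattering theory. The proof in \cite{pwz} starts from a subelliptic estimate and a pseudodifferential decomposition of the free resolvent. It expands that resolvent at zero, separately for odd and even $n$, and passes to $P$ by a Fredholm argument. It then recovers the semigroup by a contour integral, with the help of high-energy resolvent bounds.

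Upper bounds have also been obtained by combining hypocoercivity with inequalities of Nash type: see \cite{bdmms} for $V=0$ and \cite{bds} for $V=\gamma\ln\w{x}$. The closest result of this kind is due to Gaddy \cite{g}. For bounded potentials with bounded gradient, he derives a Gaussian upper bound of order $t^{-n/2}$ for the fundamental solution from the kinetic Poincar\'e inequality of \cite{aamn}. These upper bounds do not identify the leading term. Our purpose is to show that an elementary energy argument gives both the bound and the leading term.

Let $\vH^s=L^2(\bR^{2n},\w{x}^{2s}dxdv)$, with norm $\|\cdot\|_s$, and $\vH=\vH^0$. We write $\vL(s;-s)$ for the space of bounded operators from $\vH^s$ to $\vH^{-s}$, and $S(t)=e^{-tP}$ for the contraction semigroup on $\vH$ associated with \eqref{equation}. We prove the following

\begin{theorem}\label{main} Let $s>\f n2$.

(a). Let $n\ge1$ and let $V$ and $\na V$ be bounded. Then
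\begin{equation}\label{maina}
\|S(t)\|_{\vL(s;-s)}\le C_s\w{t}^{-\f n2},\qquad t\ge0.
\end{equation}

(b). Let $n\ge2$ and let \eqref{ass} hold with $\rho>0$. If $0<\ep<\f1{n+4}\min\{\rho,1,s-\f n2\}$, then
\begin{equation}\label{mainb}
S(t)=\f1{(4\pi t)^{\f n2}}\w{\cdot,\gM}\gM+O(t^{-\f n2-\ep})
\end{equation}
in $\vL(s;-s)$ as $t\to+\infty$.
\end{theorem}

\begin{rmk}
Theorem 1.1 of \cite{pwz} states \eqref{maina} for odd $n\ge5$ and $\rho>1$, and \eqref{mainb}, with some $\ep>0$, for $n\ge4$ and $\rho>n-1$. It is therefore contained in Theorem \ref{main}, and so is the case $n=2$ raised in \cite{pwz}. In view of \cite{g}, we do not claim the decay rate in (a) as new. We make no attempt to optimize $\ep$, and we do not recover the resolvent expansions of \cite{pwz}.
\end{rmk}

The proof treats high and low frequencies in $x$ separately. High frequencies are controlled by the energy inequality and a cross term between density and current. The cross term is a variant of those of H\'erau \cite{h}, Dolbeault, Mouhot and Schmeiser \cite{dms}, and Duan \cite{d}, who follows Kawashima. As $V$ and $\na V$ are bounded, it can be built from the flat Laplacian, and no second derivative of $V$ occurs. Part (a) then follows from the $L^1$--$L^2$ and duality argument of Nash \cite{nash}, in the Fourier splitting form of Schonbek \cite{sch}.

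For low frequencies we use the variable $x+v$, familiar from the Smoluchowski-Kramers approximation (see \cite{nel}). Along the Langevin process, $d(x+v)=\sqrt2\,dB-\na V(x)dt$. Since $|x|$ is typically of order $\sqrt t$, one expects the accumulated force to be $O(t^{(1-\rho)/2})$ for $\rho<1$, which is small compared with the Brownian term. We make this precise, without probability, by solving a scalar differential equation at each frequency.

Section 2 collects the basic properties of $S(t)$. Section 3 contains the energy estimate and the resulting decay, and Section 4 the low-frequency expansion. Theorem \ref{main} is deduced in Section 5.

\section{Preliminaries}

In Sections 2 and 3, $n\ge1$ and we only assume that $V$ and $\na V$ are bounded. We write $\w{\cdot,\cdot}$ and $\|\cdot\|$ for the pairing and the norm of $L^2(\bR^{2n})$ or $L^2(\bR^n)$, and $\widehat h(\xi)=\int e^{-ix\cdot\xi}h(x)dx$.

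The only result on the KFP operator that we quote is the one which serves to define $S(t)$: for $V=0$, the closure $P_0$ of $P|_{C_0^\infty}$ is maximally accretive in $\vH$ (\cite[Proposition 5.5]{hln}). Since $\|\na_v\varphi\|^2\le\Re\w{P_0\varphi,\varphi}+\f n2\|\varphi\|^2$, the skew-symmetric term $\na V\cdot\na_v$ has $P_0$-bound zero. By the perturbation theorem for contraction semigroups (\cite[Chapter 3, Corollary 3.3]{pazy}), $P$ is maximally accretive on $D(P)=D(P_0)$, and $C_0^\infty$ is a core.

Let $Jf(x,v)=f(x,-v)$. Integration by parts gives $JPJ\subset P^*$. Both operators being maximally accretive, they are equal, and
\begin{equation}\label{adj}
S(t)^*=JS(t)J.
\end{equation}
As $J$ preserves $\gM$ and all the norms used below, our estimates for $S(t)$ also hold for $S(t)^*$. The coefficients of $P$ are real, so it suffices to consider real data $f$. Throughout,
\[
u(t)=S(t)f,\qquad F(t)=\gM\,u(t).
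\]

For smooth $\psi(x,v)$, the formal adjoint of $P$ maps $\psi\gM$ to $-(L\psi)\gM$, where
\[
L=\Delta_v-v\cdot\na_v+v\cdot\na_x-\na V\cdot\na_v .
\]
If $\psi\gM$ and $(L\psi)\gM$ are in $\vH$, then $\psi\gM\in D(P^*)$, because $C_0^\infty$ is a core for $P$. For such $\psi$ and any $f\in\vH$ we thus have
\begin{equation}\label{weak}
\f d{dt}\iint\psi F\,dxdv=\iint(L\psi)F\,dxdv .
\end{equation}

The next lemma is the maximum principle in dual form. We include the classical proof by truncation.

\begin{lemma}\label{L1}
If $f\in\vH$ and $\gM f\in L^1$, then $\|F(t)\|_{L^1}\le\|\gM f\|_{L^1}$ for $t\ge0$.
\end{lemma}

\begin{proof}
For real $\varphi\in C_0^\infty$, the function $w=(\varphi-\gM)_+$ is Lipschitz with compact support. Since $P\varphi=P(\varphi-\gM)$ pointwise,
\[
\w{P\varphi,w}=\big\|(\na_v+\tfrac v2)w\big\|^2+\f12\iint(v\cdot\na_x-\na V\cdot\na_v)(w^2)\,dxdv\ge0,
\]
the last integral being zero. The map $\varphi\mapsto(\varphi-\gM)_+$ is $1$-Lipschitz in $\vH$, so $\w{P\varphi,(\varphi-\gM)_+}\ge0$ for all real $\varphi\in D(P)$. Hence $\|(u(t)-\gM)_+\|^2$ is nonincreasing for $f\in D(P)$, and by density for $f\in\vH$. In particular $f\le\gM$ implies $u(t)\le\gM$.

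By \eqref{adj}, it follows that $|S(t)^*g|\le\gM$ whenever $g\in\vH$ and $|g|\le\gM$. For such $g$ one has $\w{u(t),g}\le\|\gM f\|_{L^1}$. Take $g=\sgn(u(t))\mathbf 1_{\{|x|\le R\}}\gM$ and let $R\to\infty$.
\end{proof}

\section{Energy estimates for the KFP semigroup}

\subsection{Dissipation}
We use the moments
\[
\varrho=\int F\,dv,\qquad j=\int vF\,dv,\qquad \Theta=\int(v\otimes v-I)F\,dv,
\]
and set
\[
\sigma=e^V\varrho,\qquad u^\perp=u-\sigma\gM .
\]
Since $\int\gM^2dv=e^{-V}$, the function $\sigma\gM$ is, for each $x$, the orthogonal projection of $u$ onto the ground state of the oscillator $-\Delta_v+\f14|v|^2-\f n2$. The functions $v\gM$ and $(v\otimes v-I)\gM$ are orthogonal to this ground state, so
\begin{equation}\label{mom}
\|\sigma\|\le C\|u\|,\qquad \|j\|+\|\Theta\|\le C\|u^\perp\|\le C\|u\|.
\end{equation}
The oscillator is the symmetric part of $P$, and its eigenvalues are $0,1,2,\dots$. Hence $\w{Pu,u}\ge\|u^\perp\|^2$ on $C_0^\infty$, and therefore on $D(P)$. For $f\in D(P)$ this gives
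\begin{equation}\label{energy}
2\int_t^\infty\|u^\perp(\tau)\|^2d\tau\le\|u(t)\|^2 .
\end{equation}
We now show that $\na\sigma$ obeys a similar bound in $H^{-1}(\bR^n)$. Here $\|h\|_{H^{\pm1}}=\|(1-\Delta)^{\pm\f12}h\|$.

\begin{prop}\label{diss}
Let $\vD(t)=\|u^\perp(t)\|^2+\|\na\sigma(t)\|_{H^{-1}}^2$. For $f\in\vH$ and $t\ge0$,
\[
\int_t^\infty\vD(\tau)\,d\tau\le C\|u(t)\|^2 .
\]
\end{prop}

\begin{proof}
By density and Fatou's lemma we may take $f\in D(P)$, so that $\sigma$ and $j$ are $C^1$ in $t$ with values in $L^2$. Multiplication by $e^{\pm V}$ is bounded on $H^1$, hence on $H^{-1}$. Apply \eqref{weak} with $\psi=\phi(x)$ and $\psi=v_k\phi(x)$, $\phi\in C_0^\infty(\bR^n)$. As $\na\varrho+\varrho\na V=e^{-V}\na\sigma$, we obtain, in $H^{-1}$,
\[
\partial_t\sigma=-e^V\dv j,\qquad \partial_tj=-e^{-V}\na\sigma-j-\dv\Theta .
\]
Put $z=(1-\Delta)^{-1}\na\sigma$. Then
\[
\w{\na\sigma,z}=\|z\|_{H^1}^2=\|\na\sigma\|_{H^{-1}}^2,\qquad
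\|\partial_tz\|\le\|\partial_t\sigma\|_{H^{-1}}\le C\|j\|.
\]
Using \eqref{mom}, we find
\begin{align*}
\f d{dt}\w{j,e^Vz}&=-\|z\|_{H^1}^2-\w{j+\dv\Theta,e^Vz}+\w{j,e^V\partial_tz}\\
&\le-\|z\|_{H^1}^2+C\|u^\perp\|\,\|z\|_{H^1}+C\|u^\perp\|^2\\
&\le-\tfrac12\|\na\sigma\|_{H^{-1}}^2+C\|u^\perp\|^2 .
\end{align*}
Integrate from $t$ to $T$. The boundary terms are at most $C\|u(t)\|^2$, because $|\w{j,e^Vz}|\le C\|u\|^2$ and $\|u\|$ is nonincreasing. The result follows from \eqref{energy} on letting $T\to\infty$.
\end{proof}

The quantity $\vD$ controls everything but the low frequencies of $\sigma$. Indeed, let $0<\kappa\le1$ and $\theta\in H^1(\bR^n)$. One has $u-\theta\gM=u^\perp+(\sigma-\theta)\gM$, and $\f{|\xi|^2}{1+|\xi|^2}\ge\f{\kappa^2}2$ for $|\xi|\ge\kappa$. Plancherel's theorem gives, with $C$ independent of $\kappa$ and $\theta$,
\begin{equation}\label{split}
\|u-\theta\gM\|^2\le\f C{\kappa^2}\big(\vD+\|\na\theta\|^2\big)+C\int_{|\xi|\le\kappa}|\widehat\sigma-\widehat\theta|^2d\xi .
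\end{equation}
We shall use this twice: with $\theta=0$, and with $\theta$ a multiple of the heat kernel.

\subsection{Time-decay}
Let $X$ be the space defined by the norm $\|f\|_X=\|f\|+\|\gM f\|_{L^1}$. By the Cauchy-Schwarz inequality,
\begin{equation}\label{emb}
\|f\|_X\le C_s\|f\|_s,\qquad s>\tfrac n2 .
\end{equation}

\begin{prop}\label{decay}
For $f,g\in X$ and $t\ge0$,
\begin{align}
\|S(t)f\|&\le C\w{t}^{-\f n4}\|f\|_X,\label{dec1}\\
|\w{S(t)f,g}|&\le C\w{t}^{-\f n2}\|f\|_X\|g\|_X.\label{dec2}
\end{align}
\end{prop}

\begin{proof}
Let $\|f\|_X=1$. Lemma \ref{L1} gives $|\widehat\sigma|\le C$. Average \eqref{split}, with $\theta=0$, over $[t,2t]$. By Proposition \ref{diss},
\[
\|u(2t)\|^2\le\f1t\int_t^{2t}\|u(\tau)\|^2d\tau\le\f{C_0}{t\kappa^2}\|u(t)\|^2+C\kappa^n .
\]
Let $t_0=2^{\f n2+1}C_0$ and, for $t\ge t_0$, choose $\kappa^2=t_0/t$. Then $y(t)=t^{\f n2}\|u(t)\|^2$ satisfies
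\[
y(2t)\le\tfrac12y(t)+C_1,\qquad t\ge t_0 .
\]
Since $\|u(t)\|\le1$, we can enlarge $C_1$ so that $y\le2C_1$ on $[0,2t_0]$. By induction, $y\le2C_1$ on $[0,2^kt_0]$ for every $k$, which proves \eqref{dec1}. For \eqref{dec2}, write $\w{S(t)f,g}=\w{S(\f t2)f,S(\f t2)^*g}$ and apply \eqref{dec1} to both factors.
\end{proof}

\section{Low-frequency expansion of the density}

We now take $n\ge2$, $s>\f n2$, and assume \eqref{ass}. This condition persists when $\rho$ is decreased. For $\ep$ as in Theorem \ref{main} (b), we may therefore suppose that
\begin{equation}\label{rho}
0<\rho=(n+4)\ep<\min\{1,s-\tfrac n2\}.
\end{equation}
Let $\|f\|_s\le1$ and $m=\w{f,\gM}$. By \eqref{emb}, $|m|\le\|f\|_X\le C$. The constants below do not depend on $f$.

\begin{lemma}\label{escape}
For $0<a<n$ and $t\ge0$,
\[
\iint\w{x}^{-a}|F(t)|\,dxdv\le C_a\w{t}^{-\f a2}.
\]
\end{lemma}

\begin{proof}
Let $R=\w{t}^{\f12}\ge1$. By Lemma \ref{L1}, the region $|x|>R$ contributes at most $CR^{-a}$. The region $|x|\le R$ contributes $\w{S(t)f,g}$, where $g=\sgn(u(t))\w{x}^{-a}\mathbf 1_{\{|x|\le R\}}\gM$. Since $\|g\|^2\le\|\gM g\|_{L^1}\le CR^{n-a}$, we have $\|g\|_X\le CR^{n-a}$. Thus \eqref{dec2} bounds this contribution by $CR^{-n}R^{n-a}$.
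\end{proof}

\begin{prop}\label{low}
For $t\ge1$ and $t^{-\f12}\le\kappa\le1$,
\[
\int_{|\xi|\le\kappa}\big|\widehat\sigma(t,\xi)-me^{-t|\xi|^2}\big|^2d\xi\le C\kappa^{n+2}t^{1-\rho}.
\]
\end{prop}

\begin{proof}
Consider
\[
q(t,\xi)=\iint e^{-i\xi\cdot(x+v)}F(t)\,dxdv .
\]
For $\psi=\phi(x+v)$ with $\phi\in C_0^\infty(\bR^n)$, the terms $v\cdot\na_x\psi$ and $-v\cdot\na_v\psi$ cancel, so that
\[
L\psi=(\Delta\phi)(x+v)-\na V(x)\cdot(\na\phi)(x+v).
\]
Take $\phi(y)=e^{-i\xi\cdot y}\chi(y/R)$, where $\chi\in C_0^\infty$ equals $1$ near $0$. Integrate \eqref{weak} in time and let $R\to\infty$. Dominated convergence applies, because $F$ is bounded in $L^1$. We find that $q(\cdot,\xi)$ is Lipschitz and that, for almost every $t$,
\begin{equation}\label{ode}
\partial_tq+|\xi|^2q=i\iint\xi\cdot\na V(x)\,e^{-i\xi\cdot(x+v)}F\,dxdv .
\end{equation}
By Lemma \ref{escape} with $a=1+\rho<2\le n$, the right-hand side is at most $C|\xi|\w{t}^{-\f{1+\rho}2}$ in modulus. This is the only place where $n\ge2$ is needed. At $t=0$, since $s-\rho>\f n2$,
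\[
|q(0,\xi)-m|\le2|\xi|^\rho\iint|x+v|^\rho\,\gM|f|\,dxdv\le C|\xi|^\rho .
\]
Solving \eqref{ode}, we get
\begin{equation}\label{e1}
\big|q(t,\xi)-me^{-t|\xi|^2}\big|\le C\big(|\xi|^\rho+|\xi|\,t^{\f{1-\rho}2}\big).
\end{equation}

It remains to compare $q$ with $\widehat\sigma$. Lemma \ref{escape} with $a=\rho$ gives
\begin{equation}\label{e2}
|\widehat\sigma-\widehat\varrho|\le\iint|e^V-1|\,|F|\,dxdv\le Ct^{-\f\rho2}.
\end{equation}
Next, $\widehat\varrho-q=\int(1-e^{-i\xi\cdot v})\widehat F(t;\xi,v)dv$, where the Fourier transform is taken in $x$. By Minkowski's inequality, Plancherel's theorem and \eqref{dec1},
\begin{equation}\label{e3}
\|\widehat\varrho-q\|_{L^2(|\xi|\le\kappa)}\le C\kappa\int|v|e^{-\f{|v|^2}4}\|u(t;\cdot,v)\|_{L^2_x}dv\le C\kappa\|u(t)\|\le C\kappa t^{-\f n4}.
\end{equation}
From \eqref{e1}--\eqref{e3},
\[
\big\|\widehat\sigma-me^{-t|\xi|^2}\big\|_{L^2(|\xi|\le\kappa)}\le C\kappa^{\f n2}\big(\kappa^\rho+\kappa t^{\f{1-\rho}2}+t^{-\f\rho2}\big)+C\kappa t^{-\f n4}.
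\]
As $t^{-\f12}\le\kappa$, $t\ge1$ and $\rho<1$, each of the four terms is at most $C\kappa^{\f n2+1}t^{\f{1-\rho}2}$.
\end{proof}

\section{Large-time behavior of solutions}

\begin{proof}[Proof of Theorem \ref{main} (a)]
The space $\vH^{-s}$ is dual to $\vH^s$, so \eqref{maina} follows from \eqref{dec2} and \eqref{emb}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} (b)]
Assume \eqref{rho}, and let $\|f\|_s,\|g\|_s\le1$ and $t\ge1$. The heat kernel $G_\tau(x)=(4\pi\tau)^{-\f n2}e^{-|x|^2/4\tau}$ satisfies
\[
\widehat G_\tau=e^{-\tau|\xi|^2},\qquad \|G_\tau\gM\|\le C\tau^{-\f n4},\qquad \|\na G_\tau\|^2\le C\tau^{-\f n2-1}.
\]
Apply \eqref{split} at each time $\tau\in[t,2t]$, with $\theta=\w{f,\gM}G_\tau$ and $\kappa=t^{\ep-\f12}\in[\tau^{-\f12},1]$. Proposition \ref{diss} and \eqref{dec1} give $\int_t^{2t}\vD\,d\tau\le Ct^{-\f n2}$, and Proposition \ref{low} bounds the low frequencies. Since $\rho=(n+4)\ep$, we obtain
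\begin{equation}\label{profile}
\begin{split}
\f1t\int_t^{2t}\big\|S(\tau)f-\w{f,\gM}G_\tau\gM\big\|^2d\tau
&\le C\big(\kappa^{-2}t^{-\f n2-1}+\kappa^{n+2}t^{1-\rho}\big)\\
&=2Ct^{-\f n2-2\ep}.
\end{split}
\end{equation}
By \eqref{adj}, the same bound holds for $S(\tau)^*g-\w{g,\gM}G_\tau\gM$.

An estimate averaged in time is enough, because
\[
\w{S(3t)f,g}=\f1t\int_t^{2t}\w{S(\tau)f,S(3t-\tau)^*g}\,d\tau ,
\]
and $3t-\tau$ also runs over $[t,2t]$. Replace both factors by their Gaussian approximations. By \eqref{profile} and the Cauchy-Schwarz inequality,
\[
\w{S(3t)f,g}=\w{f,\gM}\w{\gM,g}\,\f1t\int_t^{2t}\!\!\int G_\tau G_{3t-\tau}e^{-V}dx\,d\tau+O(t^{-\f n2-\ep}).
\]
Finally, $\int G_\tau G_{3t-\tau}dx=G_{3t}(0)=(4\pi\cdot3t)^{-\f n2}$, while for $\tau\in[t,2t]$
\[
\int G_\tau G_{3t-\tau}|e^{-V}-1|\,dx\le Ct^{-\f n2}\int G_\tau(x)|x|^{-\rho}dx\le Ct^{-\f n2-\f\rho2}.
\]
As $\ep<\f\rho2$, we conclude that
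\[
\w{S(3t)f,g}=(4\pi\cdot3t)^{-\f n2}\w{f,\gM}\w{\gM,g}+O(t^{-\f n2-\ep}),
\]
uniformly for $f$ and $g$ in the unit ball of $\vH^s$. This is \eqref{mainb} at time $3t$.
\end{proof}

\end{document}
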